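# A short proof that the Sacks model is optimal for tame cardinal invariants

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zapletal proved from large cardinals that a tame cardinal invariant which can be forced below the continuum is below the continuum in the iterated Sacks model. We give a short proof under the same hypothesis. It uses neither games of transfinite length nor a representation of the iteration by Borel sets. Both are replaced by one elementary perfect set theorem for countable sequences of reals.

## 1. Introduction

Reals are elements of $\mathbb R=2^\omega$. A cardinal invariant is *tame* if it has the form
$$\mathfrak x=\min\{|A|:A\subseteq\mathbb R,\ \phi(A)\wedge\psi(A)\},\qquad \psi(A)\equiv\forall x\in\mathbb R\ \exists y\in A\ \theta(x,y),$$
where the quantifiers of $\phi$ range over $A$ and $\omega$, and $\theta$ is a projective formula not mentioning $A$. Real parameters are allowed. The *iterated Sacks extension* is obtained by the countable support iteration of Sacks forcing of length $\mathfrak c^+$.

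**Theorem A** (Zapletal [Z1, Theorem 0.2]). *Suppose there is a proper class of measurable Woodin cardinals. If $\mathfrak x$ is tame and $\mathfrak x<\mathfrak c$ holds in some set forcing extension, then $\mathfrak x<\mathfrak c$ holds in the iterated Sacks extension.*

### Previous work

Zapletal's proof has five parts. References are to the arXiv version of [Z1].

1. Countable iterations are represented by Borel sets, through a simultaneous transfinite induction on five statements (Lemma 1.1.2).
2. Projective games of every countable length are determined, with weakly homogeneous winning strategies (Fact 0.7, due to Martin, Neeman and Woodin).
3. A second transfinite induction converts such strategies into forcing conditions. This gives a dichotomy for projective subsets of $\mathbb R^\alpha$ (Lemma 1.2.1).
4. Uncountable iterations are reduced to countable ones (Lemma 2.2.1).
5. A diagonal argument and Woodin's $\Sigma^2_1$ absoluteness theorem finish the proof.

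Zapletal later extended the theorem to many other forcings, and derived its conclusion from the Covering Property Axiom of Ciesielski and Pawlikowski [Z2, Z3, CP]. As far as I know, the existing proofs for all tame invariants rest on the representation in (1) and on long games. A version without large cardinals is known for the narrower class of "very tame" invariants; see [FH, Lemma 2.5].

### What is new

Let $0<\alpha<\omega_1$. For $K\subseteq\mathbb R^\alpha$, $\beta<\alpha$ and $v\in\mathbb R^\beta$, put
$$K_v=\{u(\beta):u\in K,\ u{\restriction}\beta=v\}.$$
Call $K$ a *prism* if it is nonempty and closed, and every nonempty section $K_v$ is perfect.

Write $\mathrm{OD}(a)$ for "definable from ordinals and $a$". Call $u\in\mathbb R^\alpha$ *free over* $a$ if there is no $\beta<\alpha$ such that $u(\beta)$ is $\mathrm{OD}(a,u{\restriction}\beta)$.

**Theorem B** (ZF + DC). *Let $\kappa$ be an ordinal with the discrete topology, and let $Z\subseteq\mathbb R^\alpha\times\kappa^\omega$ be closed and $\mathrm{OD}(a)$. If the projection of $Z$ to $\mathbb R^\alpha$ contains a sequence free over $a$, then it contains a prism.*

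The proof is a single Cantor scheme, with no games, forcing or induction on $\alpha$. We apply Theorem B twice. Applied to a diagonal sequence, it replaces parts (2) and (3). Applied to the generic sequence of Sacks reals, it gives the little we need of parts (1) and (4), for iterations of all lengths at once.

Theorem B and these two applications are the contribution of this paper. Theorem A is proved in full. The companion results of [Z1] for other forcings are not treated.

Part (5) is retained from Zapletal's proof. For $\alpha=1$, Theorem B is a form of the Mansfield–Solovay theorem [Ma]. Iterated perfect sets, and splitting schemes that visit each coordinate infinitely often, appear in Kanovei [K]. Our definition of a prism is the one used for conditions in [S, §2]. The word comes from [CP], where it has a narrower meaning.

## 2. Quoted results

Let $\mathbb P_\lambda$ be the countable support Sacks iteration of length $\lambda$. A condition $p$ assigns to each $\xi<\lambda$ a $\mathbb P_\xi$-name $p(\xi)$ for a perfect subtree of $2^{<\omega}$, which is the full tree outside a countable support. We have $q\le p$ if $q{\restriction}\xi\Vdash q(\xi)\subseteq p(\xi)$ for all $\xi$. For a generic filter $G$, let $G_\xi$ be its restriction to $\mathbb P_\xi$, and let $s=\langle s_\xi:\xi<\lambda\rangle$ be the sequence of Sacks reals.

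We use four standard results.

**(Q1)** (Martin–Steel, Woodin; [L, §3.1], [N].) If there is a proper class of Woodin cardinals, then $L(\mathbb R)$ satisfies ZF + DC + AD, and set forcing does not change the theory of $L(\mathbb R)$ with ground model reals as parameters. In particular, projective statements are absolute for set forcing. The hypothesis persists in set forcing extensions.

**(Q2)** (Moschovakis; [Mo, 6C and 2B].) Under ZF + DC + AD, every projective subset of a Polish space $Y$ is the projection of a closed subset of $Y\times\kappa^\omega$, for some ordinal $\kappa$.

**(Q3)** (Woodin; [L, §3.2].) If there is a proper class of measurable Woodin cardinals, then a $\Sigma^2_1$ sentence with real parameters that holds in some set forcing extension holds in every set forcing extension satisfying CH.

**(Q4)** ([BL]; see [J, Chapter 31] for properness.) Each $\mathbb P_\lambda$ is proper. For $\xi<\lambda$, the model $V[G]$ is an extension of $V[G_\xi]$ by that model's Sacks iteration of length $\operatorname{otp}(\lambda\setminus\xi)$. Under CH, $\mathbb P_{\omega_2}$ preserves cardinals and forces $\mathfrak c=\aleph_2$.

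The original proof also uses (Q3), (Q4) and a stronger form of (Q1). The classical result (Q2) is all that we quote in place of the determinacy of long games.

## 3. Proof of Theorem B

Regard a point $z\in\mathbb R^\alpha\times\kappa^\omega$ as a sequence of length $\alpha+1$ whose last term is in $\kappa^\omega$. A *basic set* is given by prescribing finitely many of the values $z(\beta)(n)$. Basic sets are clopen, and each is coded by finitely many ordinals. Fix a compatible complete metric. The set
$$X=\{z\in Z: z{\restriction}\alpha\text{ is free over }a\}$$
is nonempty. It is $\mathrm{OD}(a)$, because ordinal definability from a parameter is a first-order notion.

**Claim.** *Let $(z_i)_{i<k}$ be a finite family in $X$, let $U_i\ni z_i$ be basic sets, and let $\beta<\alpha$. There are points $z_i'\in X\cap U_i$ such that, for all $i,j<k$ and $\gamma\le\alpha$:*

*(a) $z_i'{\restriction}\beta=z_i{\restriction}\beta$ and $z'_i(\beta)\ne z_i(\beta)$;*

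*(b) if $z_i{\restriction}\gamma=z_j{\restriction}\gamma$, then $z'_i{\restriction}\gamma=z'_j{\restriction}\gamma$.*

*Proof.* Let $\gamma_{ij}$ be the largest $\gamma\le\alpha$ with $z_i{\restriction}\gamma=z_j{\restriction}\gamma$. For pairs with $\gamma_{ij}\le\beta$, requirement (b) follows from (a). So we may divide the family according to the value of $z_i{\restriction}(\beta+1)$ and treat each part separately.

Assume then that all $z_i$ extend $v^\frown r$, where $v\in\mathbb R^\beta$ and $r\in\mathbb R$. Let $S$ be the set of reals $r'$ for which there are points $z_i'\in X\cap U_i$, all extending $v^\frown r'$, such that
$$z_i'{\restriction}\gamma_{ij}=z_j'{\restriction}\gamma_{ij}\quad\text{for all }i,j<k.$$
This definition mentions only $X$, $v$ and finitely many ordinals, so $S$ is $\mathrm{OD}(a,v)$. The original points show that $r\in S$. By freeness, $r$ is not $\mathrm{OD}(a,v)$, so $S\neq\{r\}$. The witnesses for any other member of $S$ are as required. ∎

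Let $\langle\beta_n:n<\omega\rangle$ list each ordinal below $\alpha$ infinitely often. Using DC, we choose points $z_t\in X$ and basic sets $U_t\ni z_t$ for $t\in2^{<\omega}$. Start with any $z_\emptyset\in X$, and let $U_\emptyset$ be the whole space.

Given level $n$, apply the Claim to $(z_t,U_t)_{t\in2^n}$ and $\beta_n$, and put
$$z_{t0}=z_t,\qquad z_{t1}=z_t'.$$
Choose basic neighbourhoods $U_{t0},U_{t1}\subseteq U_t$ of these two points, of diameter at most $2^{-n}$, whose projections to coordinate $\beta_n$ are disjoint.

For $b\in2^\omega$ let $z_b=\lim_n z_{b\restriction n}$. This is the unique point of $\bigcap_nU_{b\restriction n}$, and it lies in $Z$ because $Z$ is closed. The map $b\mapsto z_b$ is continuous, so
$$K=\{z_b{\restriction}\alpha:b\in2^\omega\}$$
is a nonempty compact subset of the projection of $Z$.

To see that $K$ is a prism, fix $b\in 2^\omega$ and $\beta<\alpha$. Take $n$ with $\beta_n=\beta$, and let $c$ be $b$ with bit $n$ changed. The points $z_{b\restriction m}$ and $z_{c\restriction m}$ agree below $\beta$ when $m=n+1$, by (a). They continue to agree for all larger $m$, because at each later step either both stay fixed, or both move and (b) applies. Hence
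$$z_c{\restriction}\beta=z_b{\restriction}\beta.$$
Also $z_c(\beta)\ne z_b(\beta)$, by the choice of neighbourhoods at step $n$. As $n$ tends to infinity with $\beta_n=\beta$, the points $z_c$ converge to $z_b$. So $z_b(\beta)$ is not isolated in the compact section $K_{z_b\restriction\beta}$. ∎

## 4. Covering a prism by few projective sets

In Sections 4 and 5 we work in ZFC with a proper class of Woodin cardinals. Ordinal definability and freeness are computed in the $L(\mathbb R)$ of the model under discussion, and Theorem B is applied there. That inner model has the same spaces $\mathbb R^\alpha$, prisms and projective sets as the ambient model. In forcing extensions, closed and projective sets are reinterpreted from their codes.

**Lemma 1.** *Let $a\in\mathbb R$ and $v\in\mathbb R^\beta$, where $\beta<\omega_1$. The set $C(a,v)$ of $\mathrm{OD}(a,v)$ reals is countable, and it gains no new elements in set forcing extensions.*

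*Proof.* The set is wellorderable in $L(\mathbb R)$, so it is countable by AD. Let the real $e$ code an enumeration of it. "Every $\mathrm{OD}(a,v)$ real is listed by $e$" is a statement in $L(\mathbb R)$ about $a$, $e$ and a real coding $v$. By (Q1) it remains true after set forcing. ∎

**Lemma 2.** *If a prism $K\subseteq\mathbb R^\alpha$ is covered by projective sets $B_y\subseteq\mathbb R^\alpha$ $(y\in A)$, and $|A|<\mathfrak c$, then some $B_y$ contains a prism.*

*Proof.* By (Q2), in $L(\mathbb R)$ each $B_y$ is the projection of a closed set $Z_y\subseteq\mathbb R^\alpha\times\kappa_y^\omega$. Like every set in $L(\mathbb R)$, the set $Z_y$ is $\mathrm{OD}(a_y)$ for some real $a_y$. Recursively choose
$$u(\beta)\in K_{u\restriction\beta}\setminus\bigcup_{y\in A}C(a_y,u{\restriction}\beta)\qquad(\beta<\alpha),$$
maintaining that the sequence built so far extends to a member of $K$. The choice is possible because the section has size $\mathfrak c$, while the union has size at most $|A|\cdot\aleph_0<\mathfrak c$. At limit stages, extendibility follows from the compactness of $K$.

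Thus $u\in K$, and $u$ is free over every $a_y$. Some $B_y$ contains $u$, and Theorem B applies to it. ∎

## 5. Prisms and the iteration

Fix $\lambda>0$. Recall that the Sacks reals determine the generic filter:
$$p\in G\iff s_\xi\in[p(\xi)^G]\text{ for all }\xi<\lambda.\tag{$*$}$$
For the nontrivial direction, let $q\in G$ force the right side. Then $q\le p$. Otherwise an extension of some $q{\restriction}\xi$ would force a node $t$ into $q(\xi)\setminus p(\xi)$, and we could extend $q$ to force $t\subseteq s_\xi$.

For nonempty countable $D\subseteq\lambda$, we identify $\mathbb R^D$ with $\mathbb R^{\operatorname{otp}D}$.

**Lemma 3.** *If $K\subseteq\mathbb R^D$ is a prism, some condition $q_K\in\mathbb P_\lambda$ forces $s{\restriction}D\in K$.*

*Proof.* By absoluteness, $K$ is a prism in every extension. For $\xi\in D$, let $q_K(\xi)$ name the tree of the section $K_{s\restriction(D\cap\xi)}$ if that section is nonempty, and the full tree otherwise. Let $q_K$ be trivial outside $D$.

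If $q_K\in G$, then by induction every initial segment of $s{\restriction}D$, including the whole sequence, extends to a member of $K$. Successor steps hold by the definition of $q_K$, and limit steps hold by compactness. ∎

**Lemma 4.** *Let $p\in\mathbb P_\lambda$, and let $\dot x$ name a real. There are a nonempty countable $D\subseteq\lambda$ and an analytic relation $R\subseteq\mathbb R^D\times\mathbb R$ such that:*

*(i) $\operatorname{dom}R$ contains a prism;*

*(ii) in every $\mathbb P_\lambda$-extension $V[G]$, if $R(s{\restriction}D,x)$ holds, then $p\in G$ and $x=\dot x^G$.*

*Proof.* Take a countable elementary submodel $M$ of a large $H_\mu$, containing $\lambda,\mathbb P_\lambda,p,\dot x$. Put $D=M\cap\lambda$. Every condition in $M$ has support contained in $D$.

An *$M$-generic filter* is a filter $g$ on $\mathbb P_\lambda\cap M$ meeting every dense set that belongs to $M$. If $\tau\in M$ names a real or a subtree of $2^{<\omega}$, let $\tau^g$ be the real or tree given by the decisions that members of $g$ make about $\tau$. Define $R(u,x)$ to mean:

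> there is an $M$-generic filter $g\ni p$ such that $x=\dot x^g$ and $u(\xi)=\dot s_\xi^{\,g}$ for all $\xi\in D$.

Since $M$ is countable, this is an analytic definition from a ground model real. We use the same definition in extensions. Fix a real $a\in V$ coding a closed subset of $\mathbb R^{\operatorname{otp}D}\times\omega^\omega$ that projects to $\operatorname{dom}R$.

(i) By properness, we can pass to an extension $V[G]$ in which $p\in G$ and $G\cap M$ is $M$-generic. There $s{\restriction}D\in\operatorname{dom}R$. For $\xi\in D$, Lemma 1 applied in $V[G_\xi]$ gives
$$C\big(a,s{\restriction}(D\cap\xi)\big)^{V[G]}\subseteq V[G_\xi],$$
whereas $s_\xi\notin V[G_\xi]$. So $s{\restriction}D$ is free over $a$. By Theorem B, $\operatorname{dom}R$ contains a prism in $V[G]$. This is a projective statement about $a$, so it holds in $V$.

(ii) Let $g\in V[G]$ witness $R(s{\restriction}D,x)$. It suffices to show that $g\subseteq G$. By $(*)$, it is enough to prove by induction on $\xi<\lambda$ that
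$$s_\xi\in[q(\xi)^G]\quad\text{for all }q\in g.$$
This is trivial for $\xi\notin D$, so let $\xi\in D$ and $q\in g$.

For each $t\in 2^{<\omega}$, some $q'\in g$ decides whether $t\in q(\xi)$. As $q(\xi)$ is a $\mathbb P_\xi$-name, $q'{\restriction}\xi$ makes the same decision. By the induction hypothesis and $(*)$ for $\mathbb P_\xi$, we have $q'{\restriction}\xi\in G_\xi$. Hence $q(\xi)^g=q(\xi)^G$. Since $q\in g$ forces $\dot s_\xi\in[q(\xi)]$, we get
$$s_\xi=\dot s_\xi^{\,g}\in[q(\xi)^g]=[q(\xi)^G].\qquad∎$$

## 6. Proof of Theorem A

Let $\phi,\psi,\theta$ define $\mathfrak x$. For a relation $R\subseteq\mathbb R^\alpha\times\mathbb R$ and a real $y$, put
$$R^y=\{u:\exists x\,(R(u,x)\wedge\theta(x,y))\}.$$
Let $\chi(A)$ be the following statement:

> whenever $0<\alpha<\omega_1$, $R\subseteq\mathbb R^\alpha\times\mathbb R$ is analytic, and $\operatorname{dom}R$ contains a prism, there is $y\in A$ such that $R^y$ contains a prism.

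Countable ordinals, analytic sets and closed sets are coded by reals, and being a prism is a projective property of the codes. Thus $\exists A\subseteq\mathbb R\,(\phi(A)\wedge\chi(A))$ is a $\Sigma^2_1$ sentence.

Steps 1 and 2 below use only a proper class of Woodin cardinals, so they hold in every set forcing extension of $V$.

**Step 1.** *If $\psi(A)$ holds and $|A|<\mathfrak c$, then $\chi(A)$ holds.*

By $\psi(A)$, the projective sets $R^y$ for $y\in A$ cover $\operatorname{dom}R$. Apply Lemma 2.

**Step 2.** *If $\chi(A)$ holds and $\lambda>0$, then $\mathbb P_\lambda$ forces $\psi(A)$.*

Suppose instead that $p\Vdash\forall y\in A\ \neg\theta(\dot x,y)$. Take $D$ and $R$ from Lemma 4. By $\chi(A)$, there are $y\in A$ and a prism $K\subseteq R^y$.

Let $G$ be generic and contain the condition $q_K$ of Lemma 3. In $V[G]$ we have $s{\restriction}D\in K$, and $K\subseteq R^y$ still holds by projective absoluteness. So some real $x$ satisfies $R(s{\restriction}D,x)$ and $\theta(x,y)$. By Lemma 4(ii), $p\in G$ and $x=\dot x^G$. This contradicts the choice of $p$.

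**Step 3.** *Transfer to the Sacks model.*

Let $G\subseteq\mathbb P_{\mathfrak c^+}$ be generic, and put $V_1=V[G_{\omega_1}]$. As is well known, $V_1$ satisfies CH and $\omega_2^{V_1}=(\mathfrak c^+)^V$. We recall why.

By properness, each real of $V_1$ appears at a countable stage. By density it then equals $\langle s_{\eta+n}(0):n<\omega\rangle$ for some $\eta<\omega_1$, since these bits can be prescribed beyond the support of any condition. This gives CH. Moreover, by Lemmas 3 and 4, each condition in $\mathbb P_{\omega_1}$ is forced into the generic filter by one of the $\mathfrak c$ many conditions $q_K$. So $\mathbb P_{\omega_1}$ has the $\mathfrak c^+$-chain condition, and $(\mathfrak c^+)^V$ becomes $\omega_2$.

By (Q4), $V[G]$ is therefore a $\mathbb P_{\omega_2}$-extension of $V_1$, and it satisfies $\mathfrak c=\aleph_2$.

By hypothesis, some set forcing extension of $V$ has a set of reals of size less than its continuum satisfying $\phi$ and $\psi$. By Step 1, that extension satisfies $\exists A\,(\phi(A)\wedge\chi(A))$. By (Q3), so does $V_1$. Fix a witness $A\in V_1$. Then $|A|\le\aleph_1$ by CH.

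In $V[G]$, the statement $\phi(A)$ remains true, because its quantifiers range over $A$ and $\omega$. The statement $\psi(A)$ is true by Step 2 applied in $V_1$. Hence
$$V[G]\models\ \mathfrak x\le|A|\le\aleph_1<\aleph_2=\mathfrak c.\qquad∎$$

**Remark.** Theorem B also gives Zapletal's dichotomy [Z1, Lemma 1.2.1(2)] assuming only $L(\mathbb R)\models\mathrm{AD}$. Given a projective $B\subseteq\mathbb R^\alpha$, choose a real $a$ as in Lemma 2. Either $B$ contains a prism, or every $u\in B$ has a term $u(\beta)$ in the countable set $C(a,u{\restriction}\beta)$.

## References

[BL] J. E. Baumgartner and R. Laver, *Iterated perfect-set forcing*, Ann. Math. Logic 17 (1979), 271–288.

[CP] K. Ciesielski and J. Pawlikowski, *The Covering Property Axiom, CPA*, Cambridge University Press, 2004.

[FH] D. Fernández-Bretón and M. Hrušák, *A parametrized diamond principle and union ultrafilters*, arXiv:1706.00830.

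[J] T. Jech, *Set Theory*, third millennium edition, Springer, 2003.

[K] V. Kanovei, *On non-wellfounded iterations of the perfect set forcing*, J. Symbolic Logic 64 (1999), 551–574.

[L] P. B. Larson, *The Stationary Tower: Notes on a Course by W. Hugh Woodin*, American Mathematical Society, 2004.

[Ma] R. Mansfield, *Perfect subsets of definable sets of real numbers*, Pacific J. Math. 35 (1970), 451–457.

[Mo] Y. N. Moschovakis, *Descriptive Set Theory*, second edition, American Mathematical Society, 2009.

[N] I. Neeman, *Determinacy in $L(\mathbb R)$*, in Handbook of Set Theory, Springer, 2010.

[S] J. Schilhan, *$\Sigma^1_3$ sets in the Sacks model*, arXiv:2506.15308.

[Z1] J. Zapletal, *Isolating cardinal invariants*, J. Math. Log. 3 (2003), 143–162; arXiv:math/0106202.

[Z2] J. Zapletal, *Descriptive Set Theory and Definable Forcing*, Mem. Amer. Math. Soc. 167 (2004), no. 793.

[Z3] J. Zapletal, *Forcing Idealized*, Cambridge University Press, 2008.
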